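\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\CM}{\mathcal{CM}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title{Coercivity-preserving collocation methods of arbitrary order\\ for time fractional ODEs and Abel equations}
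\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A completely monotone kernel, such as the kernel of the fractional integral, defines a nonnegative quadratic form. We prove that piecewise polynomial collocation at the Gauss or Radau points retains at least one seventh of this form, for every such kernel, every degree and every mesh. The nodes with this property are characterized, and a similar inequality is proved for the Lobatto points. It follows that Gauss and Radau collocation methods of any order are $A(\pi/2)$-stable for time fractional ODEs and reproduce the algebraic decay of the solutions. For dissipative nonlinear equations they are stable and convergent in the mean square on arbitrary meshes, uniformly in the stiffness. For Abel equations of the first kind we prove that Gauss, Radau and Lobatto collocation of every degree converges in the maximum norm with optimal order. This settles, for the three classical families of nodes, a long-standing problem recorded by Brunner. The main tool is the complete monotonicity of the divided differences of an exponential.
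\end{abstract}

\section{Introduction}\label{sec:intro}

Time fractional equations describe relaxation and diffusion with memory. After discretization in space they are stiff, and their solutions are singular at the initial time. One therefore looks for time stepping methods that have high order, work on strongly nonuniform meshes, and are stable without restrictions on the step size.

For $\alpha\in(0,1)$, the Caputo equation $\mathcal{D}_c^{\alpha}u=f(t,u)$, $u(0)=u_0\in\bbR^d$, is the Volterra equation
\begin{equation}\label{eq:volterra}
u(t)=u_0+\int_0^t k(t-s)f(s,u(s))\,ds
\end{equation}
with $k(t)=k_\alpha(t):=t_+^{\alpha-1}/\Gamma(\alpha)$. We write $\cJ v=k_\alpha*v$. The kernel $k_\alpha$ is completely monotone ($\CM$), that is, $(-1)^nk_\alpha^{(n)}\ge0$ on $(0,\infty)$ for all $n$. Li and Wang \cite{LW21} proposed to carry this structure over to the discretization. They showed that a scheme on a uniform mesh whose weights form a $\CM$ sequence is $A(\pi/2)$-stable and converges for dissipative nonlinear problems. The long time behavior of these schemes was studied further in \cite{WS22}. The examples in \cite{LW21} have order at most $2-\alpha$. Two of them, the piecewise constant product rule and the $\mathcal{L}1$ scheme, are collocation methods with one Radau point per step. The present paper asks what complete monotonicity implies for collocation with any number of points.

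Piecewise polynomial collocation is a standard high order method for \eqref{eq:volterra} \cite{Bru04}. Its classical analysis uses Gr\"onwall's inequality, so the constants blow up with the stiffness. Stability regions on uniform meshes have been studied in \cite{Bla95,CC20}, through conditions that must be checked for each choice of nodes and of $\alpha$. For sub-diffusion equations, even the solvability of the collocation equations is a nontrivial question \cite{FK24}. The difficulty is clearest in the infinitely stiff limit, which is the Abel equation of the first kind,
\begin{equation}\label{eq:abel}
(\cK u)(t):=\int_0^t k_\alpha(t-s)K(t,s)u(s)\,ds=f(t),\qquad K(t,t)\neq0 .
\end{equation}
Convergence is known for particular low order schemes, notably the piecewise constant and trapezoidal product rules \cite{WA72,Wei72,Egg81}; see also \cite{Egg84}. For general degree, the convergence of discontinuous and of continuous collocation for \eqref{eq:abel} is posed as an open problem in \cite{Bru96} and \cite[Section 6.3]{Bru04}. To our knowledge it has remained open for the Gauss, Radau and Lobatto points, even on uniform meshes.

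Galerkin methods avoid this difficulty, because they inherit the positivity of $\int v\cdot(k*v)\,dt$ by construction. See \cite{Egg88,MS14}, and \cite{DG26} for recent pointwise estimates on nonuniform meshes. Runge--Kutta convolution quadrature has a similar property \cite{BL19}. For collocation, positivity is known in two boundary cases. If $k\equiv1$, it is the algebraic stability of the Gauss and Radau Runge--Kutta methods \cite{Wan76,BB79}. If there is one Radau point, it is the positive definiteness of the variable step $\mathcal{L}1$ formula \cite{LTZ24}. Our first result covers all kernels and degrees at once.

\begin{theorem*}[Informal version of Theorem \ref{thm:main} and Proposition \ref{pro:converse}]
Let $\Pi$ be piecewise interpolation at $m$ Gauss or Radau points. For every $\CM$ kernel $k$, every mesh and every piecewise polynomial $v$ of degree less than $m$,
\[
\int_0^T v\cdot\Pi(k*v)\,dt\ \ge\ \frac17\int_0^T v\cdot(k*v)\,dt .
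\]
This holds exactly for the one-parameter family of nodes that joins the Gauss points to the Radau points. An analogue holds for the Lobatto points.
\end{theorem*}

Collocation can thus be analyzed by energy methods. A first consequence concerns nonlinear problems.

\begin{theorem*}[Informal version of Theorems \ref{thm:nonlinear} and \ref{thm:L1}]
If $(f(t,a)-f(t,b))\cdot(a-b)\le0$, then Gauss and Radau collocation for fractional ODEs is uniquely solvable, stable and convergent in the mean square on every mesh, with constants independent of $f$. The collocation analogues of the $\mathcal{L}1$ scheme of every degree are energy stable for linear sub-diffusion on every mesh.
\end{theorem*}

We then pass from energy estimates to pointwise estimates. We use a cut-off argument in the spirit of the interior estimates of Nitsche and Schatz \cite{NS74}. The only assumption on the steps is $h_j\le\Lambda h_n$ for $j\le n$, which allows quasi-uniform, graded and geometric meshes.

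\begin{theorem*}[Informal version of Theorem \ref{thm:max} and Corollary \ref{cor:stability}]
For $\mathcal{D}_c^{\alpha}u=\lambda u$ with $\re\lambda\le0$, Gauss and Radau collocation of any degree is quasi-optimal in the maximum norm, uniformly in $\lambda$ and in time. The numerical solution satisfies $|U(t)|\le C|u_0|/(1+|\lambda|t^\alpha)$. In particular, these methods are $A(\pi/2)$-stable.
\end{theorem*}

\begin{theorem*}[Informal version of Theorems \ref{thm:abel} and \ref{thm:lobatto}]
For \eqref{eq:abel} with any $\alpha\in(0,1)$, discontinuous collocation at the Gauss or Radau points and continuous collocation at the Lobatto points converge uniformly with optimal order, for every degree.
\end{theorem*}

We do not determine all nodes for which collocation converges for \eqref{eq:abel}. We do show that the classical condition for smooth kernels is no longer sufficient (Proposition \ref{pro:counter}).

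Section \ref{sec:schemes} defines the methods and proves the coercivity inequality. Section \ref{sec:energy} contains the energy estimates on arbitrary meshes, and Section \ref{sec:stability} the pointwise estimates. Equations of the first kind are treated in Section \ref{sec:abel}. Some elementary bounds for $\cJ$ are proved in the appendix.

\section{Coercivity-preserving collocation methods}\label{sec:schemes}

Let $0=t_0<\dots<t_N=T$ be any mesh, with cells $\sigma_n=(t_{n-1},t_n]$, steps $h_n=t_n-t_{n-1}$ and $h=\max h_n$. Functions take values in $\bbR^d$, we identify $\bbC$ with $\bbR^2$, and $(v,w)=\int_0^Tv\cdot w\,dt$. Let $\bbP_j$ denote the polynomials of degree at most $j$, with $\bbP_{-1}=\{0\}$. For $m\ge1$, let $S_h$ be the space of functions that belong to $\bbP_{m-1}$ on each cell.

All $\CM$ kernels are assumed integrable near $0$. By Bernstein's theorem \cite{Wid41},
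\[
k(t)=\int_{[0,\infty)}e^{-\xi t}\,d\mu(\xi),\qquad \mu\ge0,\qquad \int\min(1,\xi^{-1})\,d\mu(\xi)<\infty .
\]
For $k_\alpha$ one has $d\mu=\pi^{-1}\sin(\alpha\pi)\xi^{-\alpha}d\xi$. Given a bounded $v$, let $y_\xi$ solve $y_\xi'+\xi y_\xi=v$, $y_\xi(0)=0$. Then $k*v=\int y_\xi\,d\mu(\xi)$, which gives the well-known identity
\begin{equation}\label{eq:energy}
\|v\|_k^2:=(v,k*v)=\int\Big(\frac12|y_\xi(T)|^2+\xi\int_0^T|y_\xi|^2\,dt\Big)d\mu(\xi).
\end{equation}
If $k$ is not constant, then $\mu$ charges $(0,\infty)$, and $\|\cdot\|_k$ is a norm on $S_h$.

\begin{definition}\label{def:nodes}
Nodes $0<c_1<\dots<c_m\le1$ are called admissible if $\omega(t)=\prod_{i=1}^m(1-t/c_i)$ is orthogonal to $\bbP_{m-2}$ in $L^2(0,1)$ and $|\omega(1)|\le1$.
\end{definition}

Let $P_j$ be the Legendre polynomials on $[0,1]$, normalized by $P_j(0)=1$. The admissible nodes are the zeros of $(1-\vartheta)P_m+\vartheta P_{m-1}$ with $0\le\vartheta\le1/2$. The endpoints $\vartheta=0$ and $\vartheta=1/2$ give the Gauss points and the right Radau points. We use two types of projectors onto $\bbP_{m-1}$ on $[0,1]$.
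\begin{itemize}
\item \emph{Type G.} $\Pi y$ interpolates $y$ at a set of admissible nodes.
\item \emph{Type L.} Let $0=c_0<c_1<\dots<c_m=1$ be the Lobatto points, that is, the zeros of $\Omega(t)=\int_0^tP_m$. Then $\Pi y$ is the derivative of the polynomial in $\bbP_m$ that interpolates a primitive of $y$ at these points.
\end{itemize}
The same letter denotes the projector onto $S_h$ obtained by affine transport to each cell.

For $\Pi$ of type G, the collocation method for \eqref{eq:volterra}, in product integration form, reads
\begin{equation}\label{eq:scheme}
u_h=u_0+k*\Pi f(\cdot,U),\qquad U=\Pi u_h\in S_h .
\end{equation}
For $m=1$ and $c_1=1$ this is the piecewise constant scheme in \cite{LW21}. Projectors of type L will be used for continuous collocation in Section \ref{sec:abel}.

\subsection{The coercivity inequality}

\begin{theorem}\label{thm:main}
Let $c_*=1/7$ if $\Pi$ is of type G and $c_*=1/13$ if $\Pi$ is of type L. For every $m\ge1$, every mesh and every $\CM$ kernel $k$,
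\begin{equation}\label{eq:main}
(v,\Pi(k*v))\ge c_*\|v\|_k^2\qquad\text{for all }v\in S_h .
\end{equation}
\end{theorem}

The proof rests on two inequalities for the error made by $\Pi$ on one exponential. In the rest of this section, unlabelled integrals are over $(0,1)$, $\|\cdot\|$ is the norm of $L^2(0,1)$, and $[\phi]=\phi(1)-\phi(0)$.

\begin{lemma}\label{lem:key}
Let $x>0$. Then $e^{-xt}-\Pi e^{-xt}$ is a nonzero multiple of a function $\varepsilon$ with $\varepsilon(0)=1$ and $\delta:=1-\varepsilon(1)^2>0$. The functional $\ell(Y)=\int\varepsilon\,(xY-Y')$ satisfies
\begin{equation}\label{eq:keya}
\ell(Y)^2\le x\,\delta\,\|Y\|^2\qquad\text{for all }Y\in\bbP_{m-1}.
\end{equation}
Moreover, with $\kappa=1/2$ for type G and $\kappa=3/2$ for type L,
\begin{equation}\label{eq:keyb}
x\|\varepsilon\|^2\le\kappa\,\delta .
\end{equation}
\end{lemma}

The lemma is proved in Section \ref{sec:families}.

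\begin{proof}[Proof of Theorem \ref{thm:main}]
We may treat each component of $v$ separately. We first show that if $x\ge0$ and $y'+xy=p\in\bbP_{m-1}$ on $[0,1]$, then
\begin{equation}\label{eq:local}
\int p\,\Pi y\ \ge\ \frac12[y^2]+c_*\,x\|y\|^2 .
\end{equation}
Let $x>0$. Then $y$ is a polynomial in $\bbP_{m-1}$ plus a multiple of $e^{-xt}$. Hence $y=Y+b\varepsilon$ with $Y=\Pi y$ and $b\in\bbR$. Integration by parts gives
\[
\int pY=\frac12[Y^2]+x\|Y\|^2+b\,[\varepsilon Y]+b\,\ell(Y),
\]
while $\frac12[y^2]=\frac12[Y^2]+b[\varepsilon Y]-\frac12b^2\delta$. Put $X=\sqrt{x}\,\|Y\|$ and $J=|b|\sqrt\delta$. By \eqref{eq:keya},
\[
\int pY-\frac12[y^2]=X^2+b\,\ell(Y)+\frac12J^2\ \ge\ \frac12\big(X^2+(J-X)^2\big).
\]
By \eqref{eq:keyb} and the Cauchy--Schwarz inequality,
\[
x\|y\|^2\le(X+\sqrt\kappa J)^2\le\big((1+\sqrt\kappa)^2+\kappa\big)\big(X^2+(J-X)^2\big).
\]
The number $2((1+\sqrt\kappa)^2+\kappa)$ equals $4+2\sqrt2<7$ for $\kappa=1/2$ and $8+2\sqrt6<13$ for $\kappa=3/2$. This proves \eqref{eq:local} for $x>0$. The case $x=0$ follows by letting $x\to0$ with $p$ and $y(0)$ fixed.

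Now apply \eqref{eq:local} to $y(s)=y_\xi(t_{n-1}+h_ns)$, with $x=\xi h_n$ and $p(s)=h_nv(t_{n-1}+h_ns)$. Since $y_\xi$ is continuous, the sum over $n$ telescopes:
\[
(v,\Pi y_\xi)\ge\frac12y_\xi(T)^2+c_*\,\xi\int_0^Ty_\xi^2\,dt .
\]
We may integrate this against $\mu$, because $|y_\xi|\le\min(T,\xi^{-1})\sup|v|$. Comparison with \eqref{eq:energy} gives \eqref{eq:main}.
\end{proof}

\begin{remark}
The argument works cell by cell. Hence \eqref{eq:main} remains true, with the same constant, if the degree and the admissible nodes change from one cell to the next.
\end{remark}

Admissibility is necessary, even if one asks only for nonnegativity and only for fractional kernels.

\begin{proposition}\label{pro:converse}
Let $\Pi$ be interpolation at nodes $0<c_1<\dots<c_m\le1$. Suppose that $(v,\Pi(k_\alpha*v))\ge0$ for all $\alpha\in(0,1)$, all uniform meshes and all $v\in S_h$. Then the nodes are admissible.
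\end{proposition}

\begin{proof}
Letting $\alpha\to1$, we get $(y',\Pi y)\ge0$ for every continuous $y$ that is piecewise in $\bbP_m$ and vanishes at $0$. For $y\in\bbP_m$ on $[0,1]$, write $y=\Pi y+b\omega$. Then $\int y'\,\Pi y=\frac12[y^2]+q(y)$ with $q(y)=-b\int y'\omega$.

We claim that $q\ge0$. If $m\ge2$, then $q$ vanishes on $\bbP_1$. Place $y$ on the middle one of three unit cells and join it linearly to zero at both ends. This gives $q(y)\ge0$. If $m=1$, then $q(y)$ is a fixed multiple of $(y')^2$, and a hat function shows that the multiple is nonnegative.

For $y=\omega+Y$ with $Y\in\bbP_{m-1}$ we obtain $\frac12(1-\omega(1)^2)-\int Y'\omega\ge0$. As $Y$ is arbitrary, both conditions of Definition \ref{def:nodes} follow.
\end{proof}

\subsection{The Gauss, Radau and Lobatto points}\label{sec:families}

We now prove Lemma \ref{lem:key}. Let $W$ be a nonconstant polynomial whose zeros $c_i$ are simple and lie in $[0,1]$, and put $W_i(t)=W(t)/(t-c_i)$. The error of Lagrange interpolation of $e^{-xt}$ at these zeros is a nonzero multiple of $Wg$. Here $g(t)$ is the divided difference of the exponential at the points $c_i$ and $t$, normalized by $g(0)=1$. By the Hermite--Genocchi formula, $g$ is an average of the functions $e^{-sxt}$, $0<s<1$. Thus $g$ is $\CM$. In particular, it is positive, strictly decreasing and convex. We write $g_i=g(c_i)$.

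The operator $d/dt+x$ annihilates $e^{-xt}$. So $(Wg)'+xWg$ is a polynomial of degree less than that of $W$, and its value at $c_i$ is $W'(c_i)g_i$. Hence
\begin{equation}\label{eq:poly}
(Wg)'+xWg=\sum_ig_iW_i .
\end{equation}
Subtracting $gW'=\sum_igW_i$ and dividing by $W$, we find
\begin{equation}\label{eq:sum}
\sum_i\frac{g_i-g(t)}{t-c_i}=xg(t)+g'(t)\le x,\qquad 0\le t\le1 .
\end{equation}
Every term on the left is nonnegative, and the bound does not depend on the number of nodes. This is the source of the uniformity in $m$.

In both cases below we have $\varepsilon(0)=1$ and $|\varepsilon(1)|\le g(1)$, so that
\begin{equation}\label{eq:delta}
0<1-g(1)\le\delta .
\end{equation}
With $\rho=\varepsilon'+x\varepsilon$, integration by parts gives
\begin{equation}\label{eq:parts}
\ell(Y)=\int\rho Y-[\varepsilon Y],\qquad x\|\varepsilon\|^2=\frac\delta2+\int\rho\,\varepsilon .
\end{equation}

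\subsubsection{Projectors of type G}

Take $W=\omega$ and $\omega_i=\omega/(t-c_i)$. Then $\varepsilon=\omega g$, and $\rho=\sum_ig_i\omega_i$ by \eqref{eq:poly}. For $i\ne j$, the product $\omega_i\omega_j$ is $\omega$ times an element of $\bbP_{m-2}$. Hence $\omega_1,\dots,\omega_m$ is an orthogonal basis of $\bbP_{m-1}$. Since $\omega'=\sum_j\omega_j$ and $\omega_i'\in\bbP_{m-2}$,
\[
\|\omega_i\|^2=\int\omega'\omega_i=[\omega\omega_i]=\frac1{c_i}+e_i,\qquad e_i:=\omega(1)\omega_i(1).
\]
Here $e_i=\omega(1)^2/(1-c_i)$ if $c_i<1$, and $e_i=0$ if $c_i=1$. Put $a_i=(1-g_i)/c_i$. By \eqref{eq:parts},
\[
\ell(\omega_i)=g_i\Big(\frac1{c_i}+e_i\Big)-g(1)e_i-\frac1{c_i}=e_i\big(g_i-g(1)\big)-a_i .
\]
Since $g$ is convex and decreasing and $\omega(1)^2\le1$, we have $0\le e_i(g_i-g(1))\le a_i$. Therefore $|\ell(\omega_i)|\le a_i$. Also $\sum_ia_i\le x$, by \eqref{eq:sum} at $t=0$. The squared norm of $\ell$ on $\bbP_{m-1}$ is thus
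\[
\sum_i\frac{\ell(\omega_i)^2}{\|\omega_i\|^2}\le\sum_ic_ia_i^2=\sum_i(1-g_i)a_i\le x\big(1-g(1)\big).
\]
With \eqref{eq:delta}, this proves \eqref{eq:keya}.

Since $\omega_i-\omega_j\in\bbP_{m-2}$, the numbers $\int\omega\omega_i$ are all equal. Their sum is $\int\omega\omega'=\frac12(\omega(1)^2-1)$, so they are nonpositive. Consequently
\[
\int\omega_i\,\varepsilon=\int\omega^2\,\frac{g-g_i}{t-c_i}+g_i\int\omega\omega_i\le0 .
\]
Hence $\int\rho\varepsilon\le0$, and \eqref{eq:keyb} follows from \eqref{eq:parts}. \qed

\subsubsection{Projectors of type L}

Take $W=\Omega$, and put $\Omega_i=\Omega/(t-c_i)$ for $0\le i\le m$ and $M=m(m+1)$. A primitive of $e^{-xt}$ is a multiple of $e^{-xt}$, so $\varepsilon=(\Omega g)'$. It satisfies $\varepsilon(0)=1$ and $\varepsilon(1)=(-1)^mg(1)$. By \eqref{eq:poly}, $\rho=Q'$ with
\[
Q=\varepsilon+x\Omega g=\sum_ig_i\Omega_i\in\bbP_m .
\]
Legendre's equation gives $t(1-t)\Omega''=-M\Omega$. Hence the numbers
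\[
D_j:=\sum_{i\ne j}\frac1{c_j-c_i}=\frac{\Omega''(c_j)}{2\Omega'(c_j)}
\]
are $D_0=-M/2$, $D_m=M/2$, and $D_j=0$ otherwise. Recall that the Lobatto rule has the weights $1/(M\Omega'(c_i)^2)$ and is exact on $\bbP_{2m-1}$.

Let $Y\in\bbP_{m-1}$, and write $Y=\sum_j\eta_j\Omega_j$ with $\eta_j=Y(c_j)/\Omega'(c_j)$. The Lobatto rule gives $\|Y\|^2=M^{-1}\sum_j\eta_j^2$. We have $\Omega_j'(c_i)=\Omega'(c_i)/(c_i-c_j)$ for $i\ne j$, and $\Omega_j'(c_j)=\Omega'(c_j)D_j$. Since $Q=\varepsilon$ at both endpoints, \eqref{eq:parts} and the Lobatto rule yield
\[
\ell(Y)=-\int QY'=-\frac1M\sum_ig_i\frac{Y'(c_i)}{\Omega'(c_i)}=\frac1M\sum_j\eta_js_j,
\qquad s_j:=\sum_{i\ne j}\frac{g_i-g_j}{c_j-c_i}.
\]
By \eqref{eq:sum} at $t=c_j$, we have $0\le s_j\le x$. Moreover, $\sum_js_j=-2\sum_jg_jD_j=M(1-g(1))$. Hence
\[
\ell(Y)^2\le\|Y\|^2\,\frac1M\sum_js_j^2\le x\big(1-g(1)\big)\|Y\|^2,
\]
which proves \eqref{eq:keya}.

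Next put $q_i=(g-g_i)/(t-c_i)\le0$. Differentiation shows that
\[
\Omega_i'\,\big(\Omega(g-g_i)\big)'=\Omega'(\Omega q_i)'-\Omega_i^2g' .
\]
We have $\int\Omega_i'\Omega'=0$, because $\Omega'=P_m$. We also have $\int\Omega'(\Omega q_i)'=-\int\Omega\Omega''q_i\le0$, because $\Omega\Omega''\le0$. Thus $\int\Omega_i'\varepsilon\le\int\Omega_i^2|g'|$. Since $0<g_i\le1$,
\[
\int\rho\,\varepsilon\le\int S\,|g'|,\qquad S:=\sum_i\Omega_i^2=(\Omega')^2-\Omega\Omega''=P_m^2+\frac{t(1-t)}M(P_m')^2 .
\]
Legendre's equation gives $S'=(2t-1)(P_m')^2/M$, so $S\le S(0)=S(1)=1$. This is Sonin's classical argument. Therefore $\int\rho\varepsilon\le1-g(1)\le\delta$, and \eqref{eq:keyb} follows from \eqref{eq:parts}. \qed

\section{Stability and convergence on arbitrary meshes}\label{sec:energy}

To allow for singularities at $t=0$, fix
\[
0\le\beta<\frac{1+\alpha}2 .
\]
Let $X_\beta$ be the space of Borel functions on $(0,T]$ with $|w|_\beta:=\sup_tt^\beta|w(t)|<\infty$. Both $\beta=0$ and $\beta=\alpha$ are allowed. Unless stated otherwise, $k=k_\alpha$ from now on, and $C$ depends only on $\alpha$, $\beta$ and the projector on $[0,1]$.

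\begin{lemma}\label{lem:aux}
Let $\Pi$ be of type G or L. On any mesh, the following hold for $w\in X_\beta$ and $v\in S_h$.
\begin{enumerate}[(1)]
\item $\sup_{\sigma_n}|\Pi w|\le Ct_n^{-\beta}\sup_{\sigma_n}t^\beta|w|$. In particular, $|\Pi w|_\beta\le C|w|_\beta$.
\item $|(\cJ w-\Pi\cJ w)(t)|\le Ch_n^\alpha t^{-\beta}|w|_\beta$ for $t\in\sigma_n$.
\item $\sum_nh_n^{1+\alpha}\sup_{\sigma_n}|v|^2\le C\|v\|_k^2$.
\item $\|\cJ w\|_{L^2(0,T)}\le CT^{\alpha/2}\|w\|_k$ and $\|w\|_k\le CT^{\frac{1+\alpha}2-\beta}|w|_\beta$.
\item $|(v,\Pi\cJ w)|\le CT^{\frac{1+\alpha}2-\beta}|w|_\beta\|v\|_k$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app:aux}. Our error bounds involve $|w-\Pi w|_\beta$, which by (1) is comparable to the distance from $w$ to $S_h$ in $X_\beta$.

For example, let $t_n=T(n/N)^\gamma$ with $\gamma\ge1$. Suppose that $|w|+t^m|w^{(m)}|\le Bt^{s}$, where $s+\beta>0$. Then
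\begin{equation}\label{eq:graded}
|w-\Pi w|_\beta\le C_{\gamma,s}\,B\,T^{s+\beta}N^{-\min(m,\gamma(s+\beta))}.
\end{equation}
Indeed, the first cell contributes at most $CBt_1^{s+\beta}$. By Taylor's formula, the cell $\sigma_n$ with $n\ge2$ contributes at most $C_{\gamma,s}B(h_n/t_n)^mt_n^{s+\beta}$, and $h_n/t_n\le\gamma/n$.

\subsection{Dissipative nonlinear equations}

\begin{theorem}\label{thm:nonlinear}
Let $f:[0,T]\times\bbR^d\to\bbR^d$ be continuous with $(f(t,a)-f(t,b))\cdot(a-b)\le0$. Let $\Pi$ be of type G and let the mesh be arbitrary. Then \eqref{eq:scheme} has a unique solution for every nonconstant $\CM$ kernel. For $k=k_\alpha$, two numerical solutions satisfy
\begin{equation}\label{eq:Bstab}
\Big(\frac1T\int_0^T|u_h-\tilde u_h|^2dt\Big)^{1/2}\le C|u_0-\tilde u_0| .
\end{equation}
If $u$ is a continuous solution of \eqref{eq:volterra} with $k=k_\alpha$, and $w=\mathcal{D}_c^\alpha u=f(\cdot,u)$, then
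\begin{equation}\label{eq:Bconv}
\Big(\frac1T\int_0^T|u-u_h|^2dt\Big)^{1/2}\le CT^{\alpha-\beta}|w-\Pi w|_\beta .
\end{equation}
The constants do not depend on $f$, $d$, $T$ or the mesh.
\end{theorem}

\begin{proof}
The Lagrange basis at admissible nodes is orthogonal. So $(\Pi a,\Pi b)$ is a combination, with positive weights, of the values of $a\cdot b$ at the nodes. In particular, $U\mapsto-\Pi f(\cdot,U)$ is monotone on each cell.

On one cell, \eqref{eq:scheme} has the form $U=G+B\,\Pi f(\cdot,U)$. Here $G$ is known from the earlier cells, and $Bv=\Pi(k*v)$ for polynomials $v$ supported in this cell. By Theorem \ref{thm:main}, $(v,Bv)>0$ for $v\ne0$. Hence $U\mapsto B^{-1}(U-G)-\Pi f(\cdot,U)$ is a continuous, strongly monotone map of a finite dimensional space. It has exactly one zero.

Now let $k=k_\alpha$. For \eqref{eq:Bstab}, take
\[
v=\Pi f(\cdot,U)-\Pi f(\cdot,\tilde U),\qquad \eta=(u_0-\tilde u_0)\,t^{-\alpha}/\Gamma(1-\alpha),\qquad\beta=\alpha .
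\]
For \eqref{eq:Bconv}, take $v=\Pi w-\Pi f(\cdot,U)$ and $\eta=w-\Pi w$. In both cases the difference to be estimated is $\cJ(v+\eta)$. Dissipativity at the nodes gives $(v,\Pi\cJ(v+\eta))\le0$. By Theorem \ref{thm:main} and Lemma \ref{lem:aux}(5),
\[
\tfrac17\|v\|_k^2\le|(v,\Pi\cJ\eta)|\le CT^{\frac{1+\alpha}2-\beta}|\eta|_\beta\|v\|_k .
\]
Lemma \ref{lem:aux}(4) then yields $\|\cJ(v+\eta)\|_{L^2(0,T)}\le CT^{\frac12+\alpha-\beta}|\eta|_\beta$, which gives both claims.
\end{proof}

\subsection{Application to fractional diffusion equations}

Collocation can also be applied to the differential form of the equation. Let $A$ be a symmetric positive semidefinite matrix, such as a discrete elliptic operator, and consider
\begin{equation}\label{eq:subdiff}
k*u'+Au=f(t),\qquad u(0)=u_0 .
\end{equation}
The kernel $k_{1-\alpha}$ gives the Caputo derivative. Other $\CM$ kernels give multi-term, distributed order and tempered derivatives. We seek a continuous $u_h$, piecewise in $\bbP_m$ and with $u_h(0)=u_0$, that satisfies \eqref{eq:subdiff} at the nodes. These are the schemes considered in \cite{FK24}. The case $m=1$, $c_1=1$ is the $\mathcal{L}1$ scheme.

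\begin{theorem}\label{thm:L1}
For admissible nodes, any nonconstant $\CM$ kernel and any mesh, $u_h$ exists, is unique, and satisfies
\begin{equation}\label{eq:L1}
\tfrac17\|u_h'\|_k^2+\tfrac12|A^{1/2}u_h(T)|^2\le\tfrac12|A^{1/2}u_0|^2+(u_h',\Pi f).
\end{equation}
Suppose further that $k=k_{1-\alpha}$, that the nodes are the Radau points, and that the exact solution is absolutely continuous with $u'\in X_\beta$, where now $0\le\beta<1-\alpha/2$. Let $\hat u$ be the piecewise interpolant of $u$ of degree $m$ at $0,c_1,\dots,c_m$. Then, with $C$ independent of $A$ and of the mesh,
\[
|A^{1/2}(u-u_h)(T)|\le CT^{1-\frac\alpha2-\beta}|(u-\hat u)'|_\beta .
\]
\end{theorem}

\begin{proof}
Test $\Pi(k*u_h'+Au_h)=\Pi f$ with $u_h'\in S_h$. Use Theorem \ref{thm:main} for the first term. For the second, use \eqref{eq:local} with $x=0$ and $y=A^{1/2}u_h$ on each cell. This proves \eqref{eq:L1}. Uniqueness follows, and so does existence, since the linear system is square.

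For the Radau points, $c_m=1$, so $\hat u$ is continuous. The function $\theta=u_h-\hat u$ satisfies $\theta(0)=0$ and $\Pi(k*\theta'+A\theta)=\Pi(k*(u-\hat u)')$. Apply \eqref{eq:L1} to $\theta$, and bound the right-hand side by Lemma \ref{lem:aux}(5) with $1-\alpha$ in place of $\alpha$. Young's inequality and $\theta(T)=(u_h-u)(T)$ give the result.
\end{proof}

\section{Stability regions and pointwise error bounds}\label{sec:stability}

From now on we assume that
\begin{equation}\label{eq:mesh}
h_j\le\Lambda h_n\qquad\text{for all }j\le n,
\end{equation}
and constants may depend on $\Lambda$. The steps may be large and may grow arbitrarily fast. We consider the scalar equation $\nu u+\cJ u=f$ with $\re\nu\ge0$. It contains the test equation $\mathcal{D}_c^\alpha u=\lambda u$, for $\nu=-1/\lambda$, and the Abel equation, for $\nu=0$.

\begin{theorem}\label{thm:max}
Let $\Pi$ be of type G or L, assume \eqref{eq:mesh}, and let $\re\nu\ge0$. For every complex valued $u\in X_\beta$ there is a unique $U\in S_h$ with $\Pi(\nu U+\cJ U)=\Pi(\nu u+\cJ u)$, and
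\[
|u-U|_\beta\le C\,|u-\Pi u|_\beta .
\]
The constant does not depend on $\nu$, $T$ or $N$.
\end{theorem}

We need two lemmas. The first is the pointwise information contained in Theorem \ref{thm:main}. It loses a power of $T/h_N$, and the point is that this power is less than one.

\begin{lemma}\label{lem:crude}
Let $\re\nu\ge0$, $e\in X_\beta$ and $Z=\nu e+\cJ e$. On any mesh,
\[
h_N^{\frac{1+\alpha}2}\sup_{\sigma_N}|\Pi e|\le CT^{\frac{1+\alpha}2-\beta}|e-\Pi e|_\beta+C\Big(\sum_nh_n^{1-\alpha}\sup_{\sigma_n}|\Pi Z|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The function $v=\Pi e$ satisfies $\nu v+\Pi\cJ v=\Pi Z-\Pi\cJ(e-\Pi e)$. Test with $v$. By Theorem \ref{thm:main}, the left-hand side gives at least $c_*\|v\|_k^2$. On the right, estimate the first term by the Cauchy--Schwarz inequality and Lemma \ref{lem:aux}(3), and the second by Lemma \ref{lem:aux}(5). This bounds $\|v\|_k$ by the right-hand side of the claim. Now use Lemma \ref{lem:aux}(3) once more.
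\end{proof}

The second lemma collects standard Laplace transform bounds. As usual, $E_\alpha$ is the Mittag-Leffler function.

\begin{lemma}\label{lem:resolvent}
Let $\re\nu\ge0$, $\nu\ne0$. The equation $\nu e+\cJ e=Z$ is equivalent to $e=\nu^{-1}Z-R*Z$, with a kernel $R$ that satisfies
\begin{equation}\label{eq:R}
|R(t)|+t|R'(t)|\le C\min\big(|\nu|^{-2}t^{\alpha-1},\,t^{-1-\alpha}\big).
\end{equation}
For $\re\lambda\le0$ and $l\ge0$,
\begin{equation}\label{eq:ML}
|E_\alpha(\lambda t^\alpha)|\le\frac{C}{1+|\lambda|t^\alpha},\qquad
t^l\big|\partial_t^l\big(E_\alpha(\lambda t^\alpha)-1\big)\big|\le C_l\min(1,|\lambda|t^\alpha).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\varphi\in(\pi/2,\pi)$ with $\alpha\varphi<\pi/2$. For $|\arg p|\le\varphi$ and $\re\lambda\le0$ we have $|p^\alpha-\lambda|\ge c(|p|^\alpha+|\lambda|)$. Invert Laplace transforms along the rays $\arg p=\pm\varphi$, joined by an arc of radius $1/t$. A transform bounded by $B|p|^{-s}$ then gives a function whose $l$th derivative is at most $C_lBt^{s-1-l}$, and a constant gives zero.

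With $\lambda=-1/\nu$, the transform of $R$ is
\[
\frac{\lambda^2}{p^\alpha-\lambda}=-\lambda+\frac{\lambda p^\alpha}{p^\alpha-\lambda}.
\]
The two expressions give the two bounds in \eqref{eq:R}. The transform of $E_\alpha(\lambda t^\alpha)$ is $p^{\alpha-1}/(p^\alpha-\lambda)$, and that of $E_\alpha(\lambda t^\alpha)-1$ is $\lambda p^{-1}/(p^\alpha-\lambda)$. These give \eqref{eq:ML}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
By Theorem \ref{thm:main}, $\nu+\Pi\cJ$ is injective on $S_h$. So $U$ exists, is unique and depends continuously on $\nu$. It therefore suffices to treat $\nu\ne0$. Put
\[
e=u-U,\qquad Z=\nu e+\cJ e,\qquad \sE=|e|_\beta,\qquad \sD=|e-\Pi e|_\beta=|u-\Pi u|_\beta .
\]
We must show that $\sE\le C\sD$.

The supremum that defines $\sE$ equals the supremum over some cell. We discard all later cells, which does not increase $\sD$. Thus we may assume
\begin{equation}\label{eq:last}
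\sE=\sup_{\sigma_N}t^\beta|e(t)| .
\end{equation}
Rescaling time multiplies $\nu$ by a positive number and leaves $\sE/\sD$ unchanged. So we may also assume $h=1$, and then $h_N\ge1/\Lambda$ by \eqref{eq:mesh}. Since $\Pi Z=0$, we have $Z=\nu(e-\Pi e)+(\cJ e-\Pi\cJ e)$. Lemma \ref{lem:aux}(2) gives
\begin{equation}\label{eq:Z}
|Z|_\beta\le|\nu|\,\sD+C\sE .
\end{equation}

\emph{Case 1: $|\nu|$ is large.} By \eqref{eq:R}, $\|R\|_{L^1(0,\infty)}\le C/|\nu|$ and $|R(t)|\le C/(|\nu|t)$. Splitting the convolution at $t/2$, we get $|R*Z|_\beta\le C|Z|_\beta/|\nu|$. Hence $\sE\le C\sD+C\sE/|\nu|$. This proves the claim for $|\nu|\ge\nu_0$, where $\nu_0$ is a constant.

From now on $|\nu|\le\nu_0$. Since $\sD\le C\sE$, \eqref{eq:Z} gives $|Z|_\beta\le C\sE$. Let $L\ge1$ be a number to be fixed at the end. The constants below do not depend on $L$.

\emph{Case 2: $T\le8L$.} By \eqref{eq:last} and Lemma \ref{lem:crude},
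\[
\sE\le\sD+T^\beta\sup_{\sigma_N}|\Pi e|\le CL^{\frac{1+\alpha}2}\sD .
\]

\emph{Case 3: $T>8L$.} Let $\chi=0$ for $t\le T-2L$, $\chi=1$ for $t\ge T-L$, and let $\chi$ be linear in between. Let $a$ be the largest mesh point with $a\le T-2L$. Then $T-a\le3L$ and $a\ge5T/8$. Define $\tilde e$ by $\nu\tilde e+\cJ\tilde e=\chi Z$. By Lemma \ref{lem:resolvent}, $\tilde e$ vanishes on $(0,a]$, and
\[
\tilde e=\chi e+\psi,\qquad\psi(t)=\int_0^tG(t,s)Z(s)\,ds,\qquad G(t,s)=R(t-s)\big(\chi(t)-\chi(s)\big).
\]
By \eqref{eq:R},
\[
|G(t,s)|\le C\min\big(L^{-1}(t-s)^{-\alpha},(t-s)^{-1-\alpha}\big),\qquad
|\partial_tG(t,s)|\le CL^{-1}(t-s)^{-1-\alpha}.
\]
Write $\sE'=T^{-\beta}\sE$ and $\sD'=T^{-\beta}\sD$. Then $|e|+|Z|\le C\sE'$ on $[T/2,T]$, and $\int_0^{T/2}|Z|\,ds\le CT\sE'$. For $a\le t'\le t\le T$ with $t-t'\le1$, we claim that
\begin{equation}\label{eq:psi}
|\psi(t)|\le CL^{-\alpha}\sE',\qquad|\psi(t)-\psi(t')|\le CL^{-1}\sE' .
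\end{equation}
For $s<T/2$ we have $t'-s\ge T/8$. So this range contributes at most $CT^{-\alpha}\sE'$ to the first quantity and $CL^{-1}T^{-\alpha}\sE'$ to the second. For $s>T/2$, the first bound follows from $\int|G(t,s)|\,ds\le CL^{-\alpha}$. For the second, use the bound on $G$ where $s>t'-1$ and the bound on $\partial_tG$ where $s<t'-1$. Each part contributes at most $CL^{-1}\sE'$. This proves \eqref{eq:psi}.

On a cell $\sigma_n\subset(a,T]$, the function $\chi$ differs from the constant $\chi(t_n)$ by at most $h_n/L$. Recall that $\Pi$ reproduces constants and that $\Pi Z=0$. With \eqref{eq:psi}, we obtain on such a cell
\[
|\tilde e-\Pi\tilde e|\le C\sD'+CL^{-1}\sE',\qquad|\Pi(\chi Z)|\le Ch_nL^{-1}\sE' .
\]
Apply Lemma \ref{lem:crude}, with $\beta=0$, to $\tilde e$ on the mesh of $[a,T]$. On this mesh $\sum_nh_n^{3-\alpha}\le3L$, so
\[
\sup_{\sigma_N}|\tilde e|\le CL^{\frac{1+\alpha}2}\big(\sD'+L^{-1}\sE'\big)+CL^{-\frac12}\sE' .
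\]
On $\sigma_N$ we have $e=\tilde e-\psi$. Hence, by \eqref{eq:last} and \eqref{eq:psi},
\[
\sE\le CL^{\frac{1+\alpha}2}\sD+C\big(L^{-\frac{1-\alpha}2}+L^{-\alpha}\big)\sE .
\]
Choose $L$ so that the coefficient of $\sE$ on the right is at most $1/2$. This completes the proof.
\end{proof}

Following \cite{LW21}, call a method $A(\pi/2)$-stable if its solution of $\mathcal{D}_c^\alpha u=\lambda u$ tends to zero on every uniform mesh whenever $\re\lambda<0$. The next result contains this property. It also applies to non-normal systems, such as discretized advection-diffusion equations.

\begin{corollary}\label{cor:stability}
Let $A\in\bbC^{d\times d}$ satisfy $\re\langle Ay,y\rangle\le0$ for all $y$. Apply \eqref{eq:scheme} with admissible nodes to $\mathcal{D}_c^\alpha u=Au$, on a finite or infinite mesh with \eqref{eq:mesh}. Then
\[
|U(t)|+t^\alpha|AU(t)|\le C|u_0|\qquad\text{for all }t .
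\]
In particular, the method is $A(\pi/2)$-stable for all $m\ge1$ and $\alpha\in(0,1)$. On the mesh $t_n=T(n/N)^\gamma$, $\gamma\ge1$,
\[
|u(t)-U(t)|\le C_\gamma T^\alpha N^{-\min(m,\gamma\alpha)}\min\big(|Au_0|,\,t^{-\alpha}|u_0|\big),\qquad 0<t\le T.
\]
The constants do not depend on $A$ or $d$.
\end{corollary}

\begin{proof}
First let $A=\lambda\ne0$ be a scalar, so that $u=E_\alpha(\lambda t^\alpha)u_0$. Theorem \ref{thm:max} with $\nu=-1/\lambda$ gives $|U|_\beta\le C|u|_\beta$. With $\beta=0$, $\beta=\alpha$ and \eqref{eq:ML}, this is the first claim. The error bounds follow from Theorem \ref{thm:max}, \eqref{eq:ML} and \eqref{eq:graded}, applied to $u-u_0$ with $(s,\beta)=(\alpha,0)$ and $(s,\beta)=(0,\alpha)$. The case $\lambda=0$ is trivial.

In general $U(t)=r_t(A)u_0$. Here $r_t$ is a rational function without poles in $\re\lambda\le0$, and $r_t(0)=1$. Von Neumann's inequality \cite{vN51}, after a Cayley transform, states that $\|F(A)\|\le\sup_{\re\lambda\le0}|F(\lambda)|$ for every $F$ that is holomorphic near the closed left half plane and bounded on it. Apply it to $r_t(\lambda)$, to $\lambda r_t(\lambda)$, to $E_\alpha(\lambda t^\alpha)-r_t(\lambda)$, and to the last function divided by $\lambda$.
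\end{proof}

\section{Extension to Volterra integral equations of the first kind}\label{sec:abel}

Consider \eqref{eq:abel} with $K$ of class $C^1$ on $0\le s\le t\le T$. Constants may now depend on $K$ and $T$. Division by $K(t,t)$ does not change the collocation solution, so we assume $K(t,t)=1$. Convolving \eqref{eq:abel} with $k_{1-\alpha}$ and differentiating gives the classical factorization
\begin{equation}\label{eq:factor}
\cK=\cJ(I+\cV),\qquad(\cV u)(t)=\int_0^tV(t,s)u(s)\,ds,
\end{equation}
with the continuous kernel
\[
V(t,s)=\frac{\sin\alpha\pi}\pi\int_0^1z^\alpha(1-z)^{-\alpha}\,\partial_1K\big(s+z(t-s),s\big)\,dz .
\]

\begin{theorem}\label{thm:abel}
Let the nodes be admissible, assume \eqref{eq:mesh}, and let $u\in X_\beta$ solve \eqref{eq:abel}. There is $h_0>0$, independent of $u$, such that for $h\le h_0$ exactly one $U\in S_h$ satisfies $\cK U=f$ at all nodes, and
\[
|u-U|_\beta\le C\inf_{v\in S_h}|u-v|_\beta .
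\]
In particular, $U\to u$ uniformly if $u\in C[0,T]$, and $\sup|u-U|=O(h^m)$ if $u\in C^m[0,T]$.
\end{theorem}

\begin{proof}
Let $U$ be any collocation solution and $e=u-U$. By \eqref{eq:factor}, $\Pi\cJ(e+\cV e)=0$. Apply Theorem \ref{thm:max} with $\nu=0$ to the function $e+\cV e$, whose discrete solution is zero. This gives
\[
|e+\cV e|_\beta\le C|u-\Pi u|_\beta+C|\cV e-\Pi\cV e|_\beta .
\]
The operator $I+\cV$ has a bounded inverse on $X_\beta$, since its resolvent kernel is bounded. The functions $\cV w$ with $|w|_\beta\le1$ are equicontinuous on $[0,T]$. Hence the last term is at most $o(1)|e|_\beta$ as $h\to0$, uniformly in $e$. For small $h$ we conclude that $|e|_\beta\le C|u-\Pi u|_\beta$, and Lemma \ref{lem:aux}(1) gives the stated bound. The case $u=0$ shows uniqueness, and existence follows.
\end{proof}

Solutions that behave like a power $t^s$ with $s>-\beta$ are covered as well. By \eqref{eq:graded}, the full order $m$ is attained in $X_\beta$ on graded meshes with $\gamma(s+\beta)\ge m$.

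Next we consider continuous collocation. As usual, the method is started from $u(0)$, which equals $\Gamma(1+\alpha)\lim_{t\to0}t^{-\alpha}f(t)$. For $m=1$ it is the product trapezoidal rule of \cite{Wei72,Egg81}.

\begin{theorem}\label{thm:lobatto}
Let $K\in C^2$, assume \eqref{eq:mesh}, and let $u\in C^1[0,T]$ solve \eqref{eq:abel}. For small $h$ there is exactly one continuous $U$, piecewise in $\bbP_m$, with $U(0)=u(0)$ and $\cK U=f$ at the Lobatto points of all cells. It satisfies
\[
\sup|u-U|+h\sup|u'-U'|\le Ch\inf_{v\in S_h}\sup|u'-v| .
\]
In particular, $\sup|u-U|=O(h^{m+1})$ if $u\in C^{m+1}[0,T]$.
\end{theorem}

\begin{proof}
Let $\Pi$ be of type L. Put $e=u-U$, $z=e+\cV e$ and $Y=\cK e=\cJ z$. Since $e(0)=z(0)=0$, we have $Y'=\cJ z'$ and $z'=e'+\cV_1e'$. Here $\cV_1$ is the Volterra operator with the continuous kernel $V(t,t)+\int_s^t\partial_1V(t,\tau)\,d\tau$. The function $Y$ vanishes at all Lobatto points, so $\Pi\cJ(e'+\cV_1e')=\Pi Y'=0$. Since $U'\in S_h$, the proof of Theorem \ref{thm:abel} applies to $e'$. It gives existence, uniqueness and
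\[
|z'|_0\le C|e'|_0\le C\inf_{v\in S_h}|u'-v|_0 .
\]
By Lemma \ref{lem:aux}(2), $|Y'|\le Ch^\alpha|z'|_0$. As $Y$ vanishes at the mesh points, $|Y|\le Ch^{1+\alpha}|z'|_0$. Extend $Y$ by zero to $t<0$. Marchaud's formula for the inverse of $\cJ$ yields
\[
|z(t)|=\frac{\alpha}{\Gamma(1-\alpha)}\Big|\int_0^\infty\frac{Y(t)-Y(t-s)}{s^{1+\alpha}}\,ds\Big|
\le Ch^\alpha|z'|_0\int_0^\infty\frac{\min(s,h)}{s^{1+\alpha}}\,ds\le Ch|z'|_0 .
\]
Finally, $|e|_0\le C|z|_0$.
\end{proof}

For smooth kernels ($\alpha=1$) and smooth solutions, discontinuous collocation converges if and only if $\prod_i(1-c_i)/c_i\le1$ \cite[Section 2.4]{Bru04}. This is the condition $|\omega(1)|\le1$ of Definition \ref{def:nodes}, and it holds whenever $c_m=1$. For Abel kernels it does not suffice for Theorem \ref{thm:abel}.

\begin{proposition}\label{pro:counter}
Let $\alpha\in(0,1)$, $K\equiv1$, $m=3$ and $(c_1,c_2,c_3)=(\epsilon,2\epsilon,1)$. If $\epsilon$ is small, there is $u\in C[0,1]$ whose collocation solutions on the uniform meshes of $[0,1]$ are unbounded as $N\to\infty$.
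\end{proposition}

\begin{proof}
On the mesh $t_n=n$ of $[0,\infty)$, every piecewise quadratic $U$ satisfies
\[
\cJ U(t)=\sum_{n\ge0}\sum_{j=0}^2a_{n,j}(t-n)_+^{j+\alpha},
\]
where $a_{n,j}$ is a fixed multiple of the jump of $U^{(j)}$ at $n$. In terms of generating functions, the collocation equations read
\begin{equation}\label{eq:symbol}
\sum_{j=0}^2B_{ij}(z)\sum_{n\ge0}a_{n,j}z^n=\sum_{n\ge0}\cJ u(n+c_i)z^n,\qquad B_{ij}(z)=\sum_{n\ge0}(n+c_i)^{j+\alpha}z^n .
\end{equation}
They are uniquely solvable, because $B(0)$ is a scaled Vandermonde matrix.

Put $z=\epsilon^\alpha\zeta$ with $\zeta>0$ fixed, and let $\epsilon\to0$. The third row of $B$ tends to $(1,1,1)$. After subtracting $z$ times this row from the first two, their entries are $c_i^{j+\alpha}+zc_i(j+\alpha)(1+o(1))$. Now subtract the column $j=2$ from the column $j=1$ and expand along the third row. This gives
\[
\epsilon^{-1-2\alpha}\det B(\epsilon^\alpha\zeta)\to\det\begin{pmatrix}1&1-\zeta\\2^\alpha&2^{1+\alpha}-2\zeta\end{pmatrix}=2^\alpha-(2-2^\alpha)\zeta .
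\]
The limit changes sign. So for small $\epsilon$ there are $z_0\in(0,1)$ and $b\in\bbR^3\setminus\{0\}$ with $b^TB(z_0)=0$.

Suppose the proposition is false. By the Banach--Steinhaus theorem, the maps $u\mapsto U$ are then uniformly bounded in the maximum norm. By scaling, on the mesh $t_n=n$ every continuous $u$ supported in $[0,1]$ has a bounded collocation solution. Its coefficients $a_{n,j}$ are bounded, so \eqref{eq:symbol} holds at $z_0$. Multiplying by $b^T$ and varying $u$, we get
\[
\sum_{i=1}^3b_i\sum_{n\ge0}z_0^n\,k_\alpha(n+c_i-s)=0\qquad\text{for almost all }s\in(0,1).
\]
If $b_i\ne0$, the left-hand side is unbounded as $s\uparrow c_i$. Hence $b=0$, a contradiction.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:aux}}\label{app:aux}

Normalize $|w|_\beta=1$. We use repeatedly that $h_n^{-1}\int_{\sigma_n}t^{-\beta}dt\le t_n^{-\beta}/(1-\beta)$.

(1) For type G, the nodes in $\sigma_n$ are at least $c_1t_n$. For type L, $\sup_{\sigma_n}|\Pi w|\le Ch_n^{-1}\int_{\sigma_n}|w|\,dt$. The claim follows in both cases.

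(2) If $h_n\ge t_n/2$, then $|\cJ w(t)|\le Ct^{\alpha-\beta}\le Ch_n^\alpha t^{-\beta}$ on $\sigma_n$, and we apply (1). Otherwise, any $t'<t$ in $\sigma_n$ satisfy $t'>t/2$. Splitting the integral at $s=t/4$, we get
\[
|\cJ w(t)-\cJ w(t')|\le\int_0^t|k_\alpha(t-s)-k_\alpha(t'-s)|\,s^{-\beta}ds\le Ch_nt^{\alpha-1-\beta}+Ch_n^\alpha t^{-\beta}\le Ch_n^\alpha t_n^{-\beta}.
\]
The claim follows because $\Pi$ reproduces constants and is bounded in the maximum norm.

(3) Let $y'+xy=p\in\bbP_{m-1}$ on $[0,1]$ with $1\le x\le2$. Multiply by $t(1-t)p$ and integrate by parts. As all norms on $\bbP_{m-1}$ are equivalent, we get $\sup|p|\le C\|y\|_{L^2(0,1)}$. By scaling,
\[
\int_{\sigma_n}|y_\xi|^2dt\ge c\,h_n^3\sup_{\sigma_n}|v|^2\qquad\text{for }1\le\xi h_n\le2 .
\]
Since $\int_{1/h_n}^{2/h_n}\xi\,d\mu(\xi)=c\,h_n^{\alpha-2}$, the claim follows from \eqref{eq:energy}.

(4) The second bound holds because
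\[
\|w\|_k^2\le\int_0^Tt^{-\beta}\cJ(t^{-\beta})\,dt=CT^{1+\alpha-2\beta}.
\]
The Fourier transform $(i\tau)^{-\alpha}$ of $k_\alpha$ has real part $\cos(\alpha\pi/2)|\tau|^{-\alpha}$. Extending functions by zero and using Plancherel's theorem, we obtain
\begin{equation}\label{eq:sector}
|(\phi,\cJ w)|\le\frac{\|\phi\|_k\|w\|_k}{\cos(\alpha\pi/2)}
\end{equation}
for bounded $\phi$ and $w$. By truncation and dominated convergence, \eqref{eq:sector} holds for all $w\in X_\beta$. Young's inequality gives $\|\phi\|_k^2\le CT^\alpha\|\phi\|_{L^2(0,T)}^2$. The first bound follows by duality.

(5) By \eqref{eq:sector} and (4), $(v,\cJ w)$ satisfies the required bound. By (2) and (3),
\[
|(v,\cJ w-\Pi\cJ w)|\le C\sum_nh_n^{1+\alpha}t_n^{-\beta}\sup_{\sigma_n}|v|\le C\|v\|_k\Big(\sum_nh_nt_n^{\alpha-2\beta}\Big)^{1/2}.
\]
The last sum is at most $CT^{1+\alpha-2\beta}$, because $\alpha-2\beta>-1$. \qed

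\begin{thebibliography}{Wan76}

\bibitem[BB79]{BB79}
K.~Burrage and J.~C. Butcher.
\newblock Stability criteria for implicit Runge--Kutta methods.
\newblock {\em SIAM J. Numer. Anal.}, 16:46--57, 1979.

\bibitem[BL19]{BL19}
L.~Banjai and C.~Lubich.
\newblock Runge--Kutta convolution coercivity and its use for time-dependent boundary integral equations.
\newblock {\em IMA J. Numer. Anal.}, 39:1134--1157, 2019.

\bibitem[Bla95]{Bla95}
L.~Blank.
\newblock Stability of collocation for weakly singular Volterra equations.
\newblock {\em IMA J. Numer. Anal.}, 15:357--375, 1995.

\bibitem[Bru96]{Bru96}
H.~Brunner.
\newblock Open problems in the discretization of Volterra integral equations.
\newblock {\em Numer. Funct. Anal. Optim.}, 17:717--736, 1996.

\bibitem[Bru04]{Bru04}
H.~Brunner.
\newblock {\em Collocation Methods for Volterra Integral and Related Functional Differential Equations}.
\newblock Cambridge University Press, 2004.

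\bibitem[CC20]{CC20}
A.~Cardone and D.~Conte.
\newblock Stability analysis of spline collocation methods for fractional differential equations.
\newblock {\em Math. Comput. Simulation}, 178:501--514, 2020.

\bibitem[DG26]{DG26}
\newblock Pointwise-in-time quasi-optimality of discontinuous Galerkin methods for time-fractional evolution equations.
\newblock Preprint, arXiv:2612.32181, 2026.

\bibitem[Egg81]{Egg81}
P.~P.~B. Eggermont.
\newblock A new analysis of the trapezoidal-discretization method for the numerical solution of Abel-type integral equations.
\newblock {\em J. Integral Equations}, 3:317--332, 1981.

\bibitem[Egg84]{Egg84}
P.~P.~B. Eggermont.
\newblock Stability and robustness of collocation methods for Abel-type integral equations.
\newblock {\em Numer. Math.}, 45:431--445, 1984.

\bibitem[Egg88]{Egg88}
P.~P.~B. Eggermont.
\newblock On Galerkin methods for Abel-type integral equations.
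\newblock {\em SIAM J. Numer. Anal.}, 25:1093--1117, 1988.

\bibitem[FK24]{FK24}
S.~Franz and N.~Kopteva.
\newblock On the solution existence for collocation discretizations of time-fractional subdiffusion equations.
\newblock {\em J. Sci. Comput.}, 100, 2024.

\bibitem[LTZ24]{LTZ24}
H.-L. Liao, T.~Tang, and T.~Zhou.
\newblock Positive definiteness of real quadratic forms resulting from the variable-step L1-type approximations of convolution operators.
\newblock {\em Sci. China Math.}, 67:237--252, 2024.

\bibitem[LW21]{LW21}
L.~Li and D.~Wang.
\newblock Complete monotonicity-preserving numerical methods for time fractional ODEs.
\newblock {\em Commun. Math. Sci.}, 19:1301--1336, 2021. arXiv:1909.13060.

\bibitem[MS14]{MS14}
K.~Mustapha and D.~Sch\"otzau.
\newblock Well-posedness of $hp$-version discontinuous Galerkin methods for fractional diffusion wave equations.
\newblock {\em IMA J. Numer. Anal.}, 34:1426--1446, 2014.

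\bibitem[NS74]{NS74}
J.~A. Nitsche and A.~H. Schatz.
\newblock Interior estimates for Ritz--Galerkin methods.
\newblock {\em Math. Comp.}, 28:937--958, 1974.

\bibitem[vN51]{vN51}
J.~von Neumann.
\newblock Eine Spektraltheorie f\"ur allgemeine Operatoren eines unit\"aren Raumes.
\newblock {\em Math. Nachr.}, 4:258--281, 1951.

\bibitem[WA72]{WA72}
R.~Weiss and R.~S. Anderssen.
\newblock A product integration method for a class of singular first kind Volterra equations.
\newblock {\em Numer. Math.}, 18:442--456, 1972.

\bibitem[Wan76]{Wan76}
G.~Wanner.
\newblock A short proof on nonlinear A-stability.
\newblock {\em BIT}, 16:226--227, 1976.

\bibitem[Wei72]{Wei72}
R.~Weiss.
\newblock Product integration for the generalized Abel equation.
\newblock {\em Math. Comp.}, 26:177--190, 1972.

\bibitem[Wid41]{Wid41}
D.~V. Widder.
\newblock {\em The Laplace Transform}.
\newblock Princeton University Press, 1941.

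\bibitem[WS22]{WS22}
D.~Wang and M.~Stynes.
\newblock Optimal long-time decay rate of solutions of complete monotonicity-preserving schemes for nonlinear time-fractional evolutionary equations.
\newblock arXiv:2204.04673, 2022.

\end{thebibliography}

\end{document}
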